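\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A\arabic{assump}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\se}{\mathrm{se}}
\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{Simultaneous Inference from Standard Errors Alone}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $k$ jointly normal estimates have known standard errors and unknown correlations. A single linear combination of them has a sharp worst-case confidence interval. We ask how much these intervals must be lengthened to cover an entire $r$-dimensional space of combinations simultaneously. The classical answers are Scheff\'e's multiplier, of order $\sqrt r$, and \v{S}id\'ak's, of order $\sqrt{\log k}$. We show that the smallest multiplier valid for all such problems is the critical value for exactly $r$ independent tests, for every $k$ and at every confidence level. This follows from a strengthening of the Gaussian correlation inequality. If jointly Gaussian vectors each lie in a symmetric convex set with probability at least $p$, then any $r$-dimensional linear image of them lies in the image of the product of those sets with probability at least $p^r$, however many sets there are. We obtain simultaneous confidence bands, and an overidentification test whose critical value depends only on the number of overidentifying restrictions. Neither uses any information about correlations.
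\end{abstract}

\section{Introduction}\label{sec:intro}

Joint inference usually starts from an estimated covariance matrix. Often only its diagonal is available. A calibrated model may match moments taken from several overlapping datasets, and a published table may list estimates with nothing but their standard errors. Inference must then be valid for every correlation matrix.

For one parameter the solution is known. Let $\widehat\mu\in\R^k$ be a normal estimator of $\mu$ with standard errors $\sigma_1,\ldots,\sigma_k$. The largest possible standard deviation of $a'\widehat\mu$ is
\[
	\se(a)=\sum_{j=1}^k |a_j|\sigma_j ,
\]
so $a'\widehat\mu\pm1.96\,\se(a)$ is a 95\% interval whose multiplier cannot be reduced. Cocci and Plagborg-M{\o}ller (2025) develop this approach for calibrated models.

In this paper we solve the corresponding problem for many parameters. Let $\cL\subseteq\R^k$ be an $r$-dimensional space of coefficient vectors. For example, $\cL$ may describe all points on a fitted curve, or all overidentifying restrictions of a model. We want the smallest $c$ such that the intervals $a'\widehat\mu\pm c\,\se(a)$ cover $a'\mu$ for all $a\in\cL$ at once with probability at least $1-\alpha$, whatever $\cL$ and the correlations are. Let $\Phi$ be the standard normal cdf, and define
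\[
	c_n(\alpha)=\Phi^{-1}\left(\frac{1+(1-\alpha)^{1/n}}{2}\right),
\]
the critical value for $n$ independent two-sided tests. Two valid choices are classical. Since $\se(a)$ bounds the true standard deviation, we can use Scheff\'e's (1953) multiplier $(\chi^2_{r,1-\alpha})^{1/2}$. Or we can cover all $k$ means by \v{S}id\'ak's (1967) inequality and project, which gives $c_k(\alpha)$. The first grows quickly with $r$. The second grows without bound in $k$, although only $r$ parameters are of interest. To our knowledge the smallest valid multiplier was not known for $1<r<k$. We show that it is $c_r(\alpha)$.

\subsection*{A correlation inequality for linear images}

Our main result is not restricted to intervals. Royen's (2014) Gaussian correlation inequality says that $k$ symmetric convex events, each with probability at least $p$, occur together with probability at least $p^k$. We show that if only an $r$-dimensional linear image of the errors has to be covered, then the exponent $k$ can be replaced by $r$. The case of the identity map is Royen's inequality.

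The proof has three steps: (a) choose coordinates and weights, summing to at most $r$, in which the linear map is isotropic, (b) reduce the inequality to one about Gaussian test functions, and (c) prove the resulting determinant inequality. Steps (a) and (b) adapt methods of Lewis (1978) and of Nakamura and Tsuji (2024). Step (c) is where the unknown dependence is removed, and it is the main new ingredient. We describe the related work in appendix \ref{sec:lit}.

\subsection*{Inference}

The inequality gives a degrees of freedom correction which holds under arbitrary correlation. Consider a model with $p$ parameters and $k$ moments. Choose the parameters to minimize the largest absolute $t$-ratio among the $k$ residuals. We show that this minimum can be compared with $c_{k-p}(\alpha)$. As in the usual $J$-test, each fitted parameter removes one degree of freedom. Unlike that test, this one needs no covariance matrix.

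Our multiplier is the best possible among those which depend only on $k$, $r$, and $\alpha$. For a particular $\cL$ a smaller one may be valid. We give a lower bound for each $\cL$, but we do not determine the best multiplier for every $\cL$.

\section{Model and main results}\label{sec:model}

We first state the general inequality. We then apply it to worst-case standard errors and show that the result is sharp. All proofs are in appendix \ref{sec:proofs}.

\subsection*{Setup}

There are $k$ sources. Source $j$ reports an estimator $\widehat\mu_j$ of $\mu_j\in\R^{m_j}$, with error $Y_j=\widehat\mu_j-\mu_j$.

\begin{assump}\label{A1}
$(Y_1,\ldots,Y_k)$ is jointly Gaussian with mean zero.
\end{assump}

The joint covariance matrix is unrestricted and may be singular. The parameter of interest is $\beta=\sum_j A_j\mu_j\in\R^r$, where $A_j$ is a known $r\times m_j$ matrix. For sets $K_j\subseteq\R^{m_j}$, write
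\[
	\sum_j A_jK_j=\Big\{\sum_j A_js_j : s_j\in K_j\text{ for all }j\Big\}.
\]
Call $K_j$ \emph{admissible} if it is nonempty, closed, convex, and equal to $-K_j$.

\subsection*{The main inequality}

\begin{theorem}[Correlation inequality for linear images]\label{thm:main}
Suppose \ref{A1} holds. There are weights $\theta_1,\ldots,\theta_k\in[0,1]$ with $\sum_j\theta_j\le r$, depending only on the matrices $A_j$ and the marginal covariance matrices of the $Y_j$, such that
\begin{equation}\label{eq:main}
	\Prob\Big(\sum_{j=1}^k A_jY_j\in\sum_{j=1}^k A_jK_j\Big)\ \ge\ \prod_{j=1}^k\Prob(Y_j\in K_j)^{\theta_j}
\end{equation}
for all admissible $K_1,\ldots,K_k$. Here $0^0=1$.
\end{theorem}

When $(A_1,\ldots,A_k)$ is the identity matrix, the event on the left is that $Y_j\in K_j$ for all $j$. Since $\theta_j\le1$, theorem \ref{thm:main} contains the Gaussian correlation inequality. The bound $\sum_j\theta_j\le r$ is what makes it stronger when there are many sources. One can use this bound without computing the weights.

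\begin{corollary}\label{cor:projection}
Suppose \ref{A1} holds. Suppose each $K_j$ is admissible and each confidence set $C_j=\widehat\mu_j+K_j$ covers $\mu_j$ with probability at least $(1-\alpha)^{1/\min\{r,k\}}$. Then $\sum_j A_jC_j$ covers $\beta$ with probability at least $1-\alpha$.
\end{corollary}

For example, a source that knows its own covariance matrix can supply a Wald ellipsoid or a sup-$t$ band. The covariances between sources are not needed.

\subsection*{Worst-case standard errors}

From here on each source reports a scalar. Thus $\widehat\mu$, $\mu$, and $Y=\widehat\mu-\mu$ are in $\R^k$.

\begin{assump}\label{A2}
$\operatorname{var}(Y_j)\le\sigma_j^2$ for known numbers $\sigma_1,\ldots,\sigma_k>0$.
\end{assump}

For a subspace $\cL\subseteq\R^k$ of dimension $r\ge1$, define the largest worst-case $t$-ratio
\[
	T_\cL=\sup_{a\in\cL\setminus\{0\}}\frac{|a'Y|}{\se(a)}.
\]

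\begin{theorem}\label{thm:scalar}
Suppose \ref{A1} and \ref{A2} hold. Then
\begin{equation}\label{eq:dual}
	T_\cL=\min_{v\in\cL^\perp}\ \max_{j}\ \frac{|Y_j-v_j|}{\sigma_j},
\end{equation}
and for every $c>0$,
\begin{equation}\label{eq:scalar}
	\Prob(T_\cL\le c)\ \ge\ (2\Phi(c)-1)^r .
\end{equation}
In particular, the intervals $a'\widehat\mu\pm c_r(\alpha)\,\se(a)$ cover $a'\mu$ simultaneously for all $a\in\cL$ with probability at least $1-\alpha$.
\end{theorem}

Thus a supremum over a continuum of $t$-ratios is stochastically dominated by the largest of $r$ independent absolute normals. The inequality $\operatorname{var}(a'Y)\le\se(a)^2$ does not explain this by itself. If $\se(a)$ were the true standard deviation, then $T_\cL^2$ would be $\chi^2_r$. The gain arises because a single correlation matrix cannot be the worst case for many different $a$ at once.

\subsection*{Sharpness}

\begin{proposition}\label{prop:sharp}
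Fix $c>0$.
\begin{enumerate}
\item Suppose $\cL$ contains $\nu$ nonzero vectors with pairwise disjoint supports. Then some $Y$ satisfying \ref{A1} and \ref{A2} has $\Prob(T_\cL\le c)\le(2\Phi(c)-1)^\nu$. Hence for every $1\le r\le k$ and all $\sigma_1,\ldots,\sigma_k$, equality in \eqref{eq:scalar} is attained by some $\cL$ and $Y$.
\item The infimum of $\Prob(T_\cL\le c)$ is still $(2\Phi(c)-1)^r$ if $\cL$ is restricted to any dense family of $r$-dimensional subspaces.
\item Let $\cL$ be the space of contrasts, so $r=k-1$. The infimum of $\Prob(T_\cL\le c)$ over all standard errors and correlations is $(2\Phi(c)-1)^{k-1}$.
\end{enumerate}
\end{proposition}

Part 1 applies, for example, when the parameters are averages over $r$ disjoint groups. It also shows that the bound $\sum_j\theta_j\le r$ in theorem \ref{thm:main} cannot be lowered. Part 2 shows that assuming a generic design does not help. Part 3 concerns the common practice of declaring two means different when the intervals $\widehat\mu_j\pm c\sigma_j$ do not overlap. With $c=c_{k-1}(\alpha)$ this rule controls the familywise error rate for all pairs. No smaller $c$ gives simultaneous coverage of the contrasts for all standard errors and correlations.

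\section{Estimation and inference}\label{sec:inference}

We begin with finite sample results under normality. We then allow for estimated standard errors and nonlinear models.

\subsection*{Specification tests and sensitivity to bias}

Let $S\subseteq\R^k$ be a nonempty set with $S+\cL^\perp=S$. The statement $\mu\in S$ is then an arbitrary hypothesis about the parameters $\{a'\mu:a\in\cL\}$. Define
\[
	d_S(x)=\inf_{m\in S}\ \max_j\frac{|x_j-m_j|}{\sigma_j}.
\]
The number $d_S(\mu)$ measures how much bias, in standard error units, is needed to reconcile the estimands with $S$. It is a breakdown point, in the spirit of Horowitz and Manski (1995), for the conclusion that $S$ is false.

\begin{corollary}\label{cor:distance}
Suppose \ref{A1} and \ref{A2} hold. With probability at least $1-\alpha$,
\[
	|d_S(\widehat\mu)-d_S(\mu)|\le c_r(\alpha)
\]
simultaneously for all such sets $S$.
\end{corollary}

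In particular, let $S$ be the column space of a matrix $D$ with rank $p<k$, and let $\cL=S^\perp$. Rejecting the model $\mu=D\beta$ when
\[
	\min_\beta\ \max_j\frac{|\widehat\mu_j-(D\beta)_j|}{\sigma_j}>c_{k-p}(\alpha)
\]
gives a test of level $\alpha$. The statistic is the value of a linear program.

\subsection*{Large sample results}

\begin{assump}\label{A3}
$\sqrt N(\widehat\mu-\mu)\rightsquigarrow Y$ and $\widehat\sigma_j\to_p\sigma_j$ for each $j$, where $Y$ and $\sigma_1,\ldots,\sigma_k$ satisfy \ref{A1} and \ref{A2}.
\end{assump}

Our first result covers smooth functions of $\widehat\mu$, such as regular minimum distance estimators with a fixed weight matrix.

\begin{proposition}\label{prop:bands}
Suppose \ref{A3} holds. Let $h:\R^k\to\R^r$ be continuously differentiable near $\mu$, with Jacobian $H(\mu)$ of rank $r$. Let $\beta=h(\mu)$, $\widehat\beta=h(\widehat\mu)$, and $\widehat H=H(\widehat\mu)$. Then
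\[
	\liminf_{N\to\infty}\Prob\Big(|\lambda'(\widehat\beta-\beta)|\le\frac{c_r(\alpha)}{\sqrt N}\sum_{j=1}^k|(\widehat H'\lambda)_j|\,\widehat\sigma_j\ \text{ for all }\lambda\in\R^r\Big)\ge1-\alpha .
\]
\end{proposition}

Our second result is the overidentification test for a nonlinear model $m:\mathcal{B}\to\R^k$, where $\mathcal B\subseteq\R^q$. Define
\[
	J_N=\sqrt N\,\inf_{\beta\in\mathcal B}\ \max_j\frac{|\widehat\mu_j-m_j(\beta)|}{\widehat\sigma_j}.
\]

\begin{proposition}\label{prop:J}
Suppose \ref{A3} holds and $\mu=m(\beta_0)$ for an interior point $\beta_0$ of $\mathcal B$. Suppose $m$ is differentiable at $\beta_0$, with a Jacobian $D$ of rank $p<k$. Then
\[
	\limsup_{N\to\infty}\Prob\big(J_N>c_{k-p}(\alpha)\big)\le\alpha .
\]
\end{proposition}

This result does not require $\beta_0$ to be globally identified.

\section{Numerical illustration}\label{sec:illustration}

Table \ref{tab:multipliers} compares the three multipliers at the 95\% level. The last column gives the reduction in length relative to the better of the two classical choices.

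\begin{table}[h]
\centering
\caption{Multipliers for simultaneous 95\% intervals}\label{tab:multipliers}
\medskip
\begin{tabular}{rrcccc}\hline\hline
$r$ & $k$ & Scheff\'e & \v{S}id\'ak, $c_k$ & Theorem \ref{thm:scalar}, $c_r$ & Reduction\\ \hline
2 & 20 & 2.45 & 3.02 & 2.24 & 9\%\\
5 & 100 & 3.33 & 3.47 & 2.57 & 23\%\\
10 & 1000 & 4.28 & 4.05 & 2.80 & 31\%\\
20 & 1000 & 5.60 & 4.05 & 3.02 & 26\%\\ \hline\hline
\end{tabular}
\end{table}

The third row describes, for instance, a curve with ten basis functions fitted by least squares to a thousand published cell means. The band for the whole curve needs only the correction for ten independent tests. The gain is small when $r$ is close to one or close to $k$. In those two cases one of the classical multipliers is already nearly sharp.

\section{Conclusion}

\subsection*{Summary}

We determined the worst-case cost of multiplicity for jointly normal estimates with unknown correlations. It is that of $r$ independent tests, where $r$ is the dimension of the parameter being covered. The number of underlying estimates plays no role. The same holds when each source contributes an arbitrary symmetric convex confidence set.

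\subsection*{Other designs and other hypotheses}

Two questions remain open. The first is the best multiplier for a given $\cL$ and given standard errors. For contrasts among $k$ estimates with equal standard errors, our results place it between $c_{\lfloor k/2\rfloor}(\alpha)$ and $c_{k-1}(\alpha)$. The second is the sharp one-sided analogue, which would apply to moment inequalities with linear nuisance parameters. Our proof uses symmetry and does not give it.

\appendix

\section{Related literature}\label{sec:lit}

We begin with the statistical literature. Khatri (1967) and \v{S}id\'ak (1967) proved the case $r=k$ of theorem \ref{thm:scalar}. Projecting their rectangle is a standard way to do joint inference without correlations; for example, Klein, Wright, and Wieczorek (2020) use marginal intervals in this way for rankings. When the covariance matrix can be estimated, sup-$t$ bands are available instead; see Montiel Olea and Plagborg-M{\o}ller (2019).

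The closest statistical work is Cocci and Plagborg-M{\o}ller (2025), who study the same information structure as we do. Their worst-case interval is the case $r=1$. For joint hypotheses they use a quadratic statistic, and bound its critical value with a worst-case trace and the inequality of Sz\'ekely and Bakirov (2003). Their acceptance region is an ellipsoid, and we do not claim that it contains ours. Our statistic is instead the supremum of their scalar $t$-ratios, and we find its least favorable distribution exactly.

Next consider Gaussian inequalities. Royen (2014) proved the correlation inequality. Milman (2025) derived it from the inverse Brascamp--Lieb inequality for even log-concave functions of Nakamura and Tsuji (2024). Milman, Nakamura, and Tsuji (2026) gave a forward-reverse version of that reduction and applied it to the intersection and sum of two sets. Courtade (2026) gave a stochastic proof of the correlation inequality and extended it to relative entropy and Wasserstein distance. The reduction to Gaussian functions in lemma \ref{lem:functional} is an instance of the method of Nakamura and Tsuji, including their use of two-sided curvature bounds for compactness. The doubling idea behind it goes back to Lieb (1990) and Ball. We include the argument so that the paper is self-contained, and do not claim it as new.

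Finally, in the scalar case the set $\sum_jA_jK_j$ is a zonotope, and our weights are those of Lewis (1978). We construct them by the contraction argument of Cohen and Peng (2015). Ball (1991) bounded the volume of a zonotope in Lewis's position from below by that of a cube. Barthe's (1998) inequality gives the same comparison for the standard Gaussian measure. That result implies \eqref{eq:scalar} when, in those coordinates, the covariance matrix of the image is at most the identity. Under arbitrary correlation this matrix can have an eigenvalue as large as $r$. Lemma \ref{lem:det} handles this case.

\section{A continuum of estimates}\label{sec:continuum}

Because the bound does not involve $k$, it extends to an estimated function with known pointwise standard errors. Let $\pi$ be a measure. Let $G$ be a linear map from $L_1(\pi)$ to a space of centered, jointly Gaussian random variables, with $\operatorname{var}(G(f))\le\|f\|_1^2$. The leading example is $G(f)=\int fY\,d\pi$ for a Gaussian process $Y$ with pointwise variance at most one.

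\begin{proposition}\label{prop:continuum}
Let $f_1,\ldots,f_r\in L_1(\pi)$ be linearly independent. Then for every $c>0$,
\[
	\Prob\left(\sup_{\lambda\ne0}\frac{|\sum_l\lambda_lG(f_l)|}{\|\sum_l\lambda_lf_l\|_1}\le c\right)\ge(2\Phi(c)-1)^r .
\]
\end{proposition}

\section{Proofs}\label{sec:proofs}

Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm. For symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive semidefinite.

\subsection*{Proofs for section \ref{sec:model}}

The first lemma constructs the weights.

\begin{lemma}\label{lem:weights}
Let $A_1,\ldots,A_k$ be nonzero matrices whose columns together span $\R^r$. There are an invertible matrix $P$, weights $\theta_j\in(0,1]$ with $\sum_j\theta_j\le r$, and matrices $U_j$ such that
\begin{equation}\label{eq:iso}
	PA_j=\theta_jU_j,\qquad \|U_j\|=1,\qquad \sum_j\theta_jU_jU_j'=I .
\end{equation}
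\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:weights}]
For $\theta\in(0,\infty)^k$, let $M(\theta)=\sum_j\theta_j^{-1}A_jA_j'$, which is positive definite. Define
\[
	\Psi_j(\theta)=\|M(\theta)^{-1/2}A_j\|=\|A_j'M(\theta)^{-1}A_j\|^{1/2}>0 .
\]
Suppose $\theta\le e^\delta\tilde\theta$ componentwise. Then $M(\theta)^{-1}\preceq e^\delta M(\tilde\theta)^{-1}$, and so $\Psi(\theta)\le e^{\delta/2}\Psi(\tilde\theta)$. Hence $\Psi$ is a contraction in the complete metric $\max_j|\log\theta_j-\log\tilde\theta_j|$. Let $\theta$ be its fixed point. Set $P=M(\theta)^{-1/2}$ and $U_j=PA_j/\theta_j$. Then \eqref{eq:iso} holds. Since $\theta_jU_jU_j'\preceq I$ and $\|U_j\|=1$, we have $\theta_j\le1$. Taking traces gives $r=\sum_j\theta_j\tr(U_jU_j')\ge\sum_j\theta_j$.
\end{proof}

The next lemma is the key step. It makes no assumption about the dependence among the $\eta_i$.

\begin{lemma}[Determinant inequality]\label{lem:det}
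Let $u_1,\ldots,u_n\in\R^r$ and $w_1,\ldots,w_n>0$ satisfy $|u_i|\le1$ and $\sum_iw_iu_iu_i'=I$. Let $\eta_1,\ldots,\eta_n$ be random variables with $\Exp\eta_i^2\le1$. Let $\xi=\sum_iw_i\eta_iu_i$ and $C=\Exp\xi\xi'$. For $b_1,\ldots,b_n>0$, let $B=\sum_iw_ib_iu_iu_i'$. Then
\[
	\det(I+B^{-1}C)\le\prod_{i=1}^n\Big(1+\frac1{b_i}\Big)^{w_i}.
\]
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:det}]
The matrix $B$ is positive definite. Let $Q=I+B=\sum_iw_i(1+b_i)u_iu_i'$ and $z=Q^{-1}\xi$. By the Cauchy--Schwarz inequality,
\[
	\xi'Q^{-1}\xi=\sum_iw_i\eta_i\,u_i'z\le\Big(\sum_i\frac{w_i\eta_i^2}{1+b_i}\Big)^{1/2}(z'Qz)^{1/2}.
\]
Since $z'Qz=\xi'Q^{-1}\xi$, this says that $\xi'Q^{-1}\xi\le\sum_iw_i\eta_i^2/(1+b_i)$. Taking expectations,
\begin{equation}\label{eq:trace}
	\tr(Q^{-1}C)\le\sum_i\frac{w_i}{1+b_i}.
\end{equation}
Next apply $\log x\le x-1$ to the eigenvalues of $Q^{-1}(B+C)$, which are positive. This gives
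\[
	\log\det(B+C)\le\log\det Q+\tr(Q^{-1}C)-\tr(Q^{-1}).
\]
Let $e_1,\ldots,e_r$ be an orthonormal eigenbasis of $B$, with eigenvalues $\rho_1,\ldots,\rho_r$. Subtracting $\log\det B$ from both sides,
\begin{equation}\label{eq:tangent}
	\log\det(I+B^{-1}C)\le\sum_{l=1}^r\psi(\rho_l)+\tr(Q^{-1}C),
	\quad\text{where}\quad
	\psi(b)=\log\Big(1+\frac1b\Big)-\frac1{1+b}.
\end{equation}
We have $\psi'(b)=-1/\{b(1+b)^2\}$, which is negative and increasing. Also $\psi(b)\to0$ as $b\to\infty$. Hence $\psi$ is convex and nonnegative on $(0,\infty)$.

Now $\rho_l=\sum_iw_i(u_i'e_l)^2b_i$ and $\sum_iw_i(u_i'e_l)^2=1$. So Jensen's inequality gives
\begin{equation}\label{eq:jensen}
	\sum_l\psi(\rho_l)\le\sum_l\sum_iw_i(u_i'e_l)^2\psi(b_i)=\sum_iw_i|u_i|^2\psi(b_i)\le\sum_iw_i\psi(b_i).
\end{equation}
Substitute \eqref{eq:trace} and \eqref{eq:jensen} into \eqref{eq:tangent}. The terms $w_i/(1+b_i)$ cancel, leaving $\sum_iw_i\log(1+1/b_i)$.
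\end{proof}

For the third lemma, let $\theta_j>0$ and $U_j$ satisfy the last two conditions in \eqref{eq:iso}. Let $(G_1,\ldots,G_k)$ be jointly Gaussian, with each $G_j$ standard normal in $\R^{m_j}$. Let $\xi=\sum_j\theta_jU_jG_j$.

Fix $\Lambda>0$. Let $\cV_\Lambda$ be the set of tuples $V=(V_1,\ldots,V_k)$ of even functions $V_j:\R^{m_j}\to\R$ such that both $V_j$ and $\Lambda|\cdot|^2/2-V_j$ are convex. For $V\in\cV_\Lambda$ define
\[
	\cI V(x)=\inf\Big\{\sum_j\theta_jV_j(s_j):\sum_j\theta_jU_js_j=x\Big\}.
\]
The constraint set contains $s_j=U_j'x$, and $V_j\ge V_j(0)$. Hence $\cI V$ is a finite convex function on $\R^r$ which is bounded below. So the quantity
\[
	\Delta(V)=\log\Exp e^{-\cI V(\xi)}-\sum_j\theta_j\log\Exp e^{-V_j(G_j)}
\]
is finite. It does not change when constants are added to the $V_j$.

\begin{lemma}\label{lem:functional}
$\Delta(V)\ge0$ for all $V\in\cV_\Lambda$.
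\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:functional}]
The proof has four steps.

\emph{Step 1: Quadratic functions.} Let $V_j(s)=s'L_js/2$, and suppose first that each $L_j$ is positive definite. Write $L_j=\sum_lb_{jl}^{-1}f_{jl}f_{jl}'$, where $(f_{jl})_l$ is an orthonormal basis of $\R^{m_j}$. Apply lemma \ref{lem:det} with index $i=(j,l)$ and
\[
	w_i=\theta_j,\qquad u_i=U_jf_{jl},\qquad \eta_i=f_{jl}'G_j,\qquad b_i=b_{jl}.
\]
Its hypotheses hold by \eqref{eq:iso}, its vector $\xi$ is ours, and $B=\sum_j\theta_jU_jL_j^{-1}U_j'$.

Given $x$, the choice $s_j=L_j^{-1}U_j'B^{-1}x$ satisfies $\sum_j\theta_jU_js_j=x$ and $\sum_j\theta_jV_j(s_j)=x'B^{-1}x/2$. Therefore
\[
	\Exp e^{-\cI V(\xi)}\ge\Exp e^{-\xi'B^{-1}\xi/2}=\det(I+B^{-1}C)^{-1/2}\ge\prod_j\det(I+L_j)^{-\theta_j/2}.
\]
Since $\Exp e^{-V_j(G_j)}=\det(I+L_j)^{-1/2}$, this says that $\Delta(V)\ge0$. If the $L_j$ are only positive semidefinite, apply the display to $L_j+\varepsilon I$. That replacement can only increase $\cI V$. Letting $\varepsilon\to0$ again gives $\Delta(V)\ge0$.

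\emph{Step 2: A minimizer exists.} Let $\cV_\Lambda^0$ be the subset of $\cV_\Lambda$ on which $V_j(0)=0$ for all $j$. An even convex function is minimized at zero, so $0\le V_j(s)\le\Lambda|s|^2/2$ on this subset. Convex functions with a common locally finite bound are locally equi-Lipschitz, and the conditions defining $\cV_\Lambda^0$ are preserved under limits. By the Arzel\`a--Ascoli theorem, $\cV_\Lambda^0$ is compact under locally uniform convergence.

Suppose $V^{n}\to V$ in $\cV_\Lambda^0$. Evaluating at any fixed feasible $s$ shows that $\limsup_n\cI V^{n}(x)\le\cI V(x)$ for each $x$. By Fatou's lemma, $\liminf_n\Exp e^{-\cI V^{n}(\xi)}\ge\Exp e^{-\cI V(\xi)}$. The other terms in $\Delta$ converge by dominated convergence. Thus $\Delta$ is lower semicontinuous on $\cV^0_\Lambda$. It therefore attains a finite minimum $\Delta_*$, which is also its minimum over $\cV_\Lambda$.

\emph{Step 3: Doubling.} Let $V\in\cV_\Lambda$. For $s,t\in\R^{m_j}$ define
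\[
	V_j^{t}(s)=V_j\Big(\frac{s+t}{\sqrt2}\Big)+V_j\Big(\frac{s-t}{\sqrt2}\Big)
	\qquad\text{and}\qquad
	\overline V_j(t)=-\log\Exp e^{-V_j^t(G_j)}.
\]
The function $(s,t)\mapsto V_j^t(s)$ is jointly convex, and is even in each of $s$ and $t$ separately. With $W_j=\Lambda|\cdot|^2/2-V_j$, we have
\[
	\frac\Lambda2\big(|s|^2+|t|^2\big)-V_j^t(s)=W_j\Big(\frac{s+t}{\sqrt2}\Big)+W_j\Big(\frac{s-t}{\sqrt2}\Big),
\]
which is also jointly convex. Hence for each $t=(t_1,\ldots,t_k)$, the tuple $V^t=(V_1^{t_1},\ldots,V_k^{t_k})$ is in $\cV_\Lambda$.

The tuple $\overline V$ is in $\cV_\Lambda$ too. Each $\overline V_j$ is even. It is convex by Pr\'ekopa's (1973) theorem that marginals of log-concave functions are log-concave. Finally,
\[
	\frac\Lambda2|t|^2-\overline V_j(t)=\log\Exp\exp\Big(\frac\Lambda2|t|^2-V_j^t(G_j)\Big)
\]
is convex in $t$ by H\"older's inequality, since the exponent is convex in $t$.

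Fix $y\in\R^r$ and any $t$ with $\sum_j\theta_jU_jt_j=y$. If $s$ is feasible for $x$, then $(s\pm t)/\sqrt2$ is feasible for $(x\pm y)/\sqrt2$. Hence
\[
	\cI V\Big(\frac{x+y}{\sqrt2}\Big)+\cI V\Big(\frac{x-y}{\sqrt2}\Big)\le\cI V^t(x)\qquad\text{for all }x.
\]
Combining this with $\Delta(V^t)\ge\Delta_*$ gives
\[
	\Exp\exp\Big\{-\cI V\Big(\frac{\xi+y}{\sqrt2}\Big)-\cI V\Big(\frac{\xi-y}{\sqrt2}\Big)\Big\}
	\ge\exp\Big\{\Delta_*-\sum_j\theta_j\overline V_j(t_j)\Big\}.
\]
Taking the supremum over $t$ turns the right hand side into $\exp\{\Delta_*-\cI\overline V(y)\}$. Now integrate over $y$ with respect to the law of an independent copy $\tilde\xi$ of $\xi$. The vectors $(\xi\pm\tilde\xi)/\sqrt2$ are again independent copies of $\xi$. Thus
\[
	\big(\Exp e^{-\cI V(\xi)}\big)^2\ge e^{\Delta_*}\,\Exp e^{-\cI\overline V(\xi)}.
\]
The same rotation shows that $\Exp e^{-\overline V_j(G_j)}=(\Exp e^{-V_j(G_j)})^2$. Therefore
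\[
	2\Delta(V)\ge\Delta_*+\Delta(\overline V).
\]
In particular, if $V$ minimizes $\Delta$ then so does $\overline V$.

\emph{Step 4: The central limit theorem.} Let $\phi$ be the standard normal density on $\R^{m_j}$. Let $S_1$ and $S_2$ be independent, with density proportional to $e^{-V_j}\phi$. By the rotation used in step 3, the density of $(S_1-S_2)/\sqrt2$ is proportional to $e^{-\overline V_j}\phi$. Since $V_j$ is even, this is also the density of $(S_1+S_2)/\sqrt2$.

Start from a minimizer $V^{0}\in\cV_\Lambda^0$. Let $V^{n+1}$ be $\overline{V^{n}}$, with constants subtracted so that it lies in $\cV_\Lambda^0$. By step 3, every $V^n$ is a minimizer. The density proportional to $e^{-V_j^n}\phi$ is that of $2^{-n/2}$ times a sum of $2^n$ iid vectors with mean zero and finite, nonsingular covariance matrix. By the central limit theorem, these laws converge weakly to a nondegenerate centered normal law.

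By compactness, a subsequence of $V^n$ converges to some $V^\infty\in\cV_\Lambda^0$. Along it, dominated convergence shows that the laws above converge to the law with density proportional to $e^{-V_j^\infty}\phi$. So this continuous density is a centered normal density. Hence $V_j^\infty(s)=s'L_js/2$, and $L_j$ is positive semidefinite because $V_j^\infty$ is convex. Lower semicontinuity and step 1 now give $\Delta_*\ge\Delta(V^\infty)\ge0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We first normalize the problem. Every admissible set contains zero. So if $A_jY_j=0$ almost surely, we may set $\theta_j=0$ and drop source $j$. If no source remains there is nothing to prove.

For each remaining source, write $\operatorname{var}(Y_j)=R_jR_j'$, where $R_j$ has full column rank. Then $Y_j=R_jG_j$ almost surely, where the $G_j$ are jointly Gaussian and each is standard normal. Replace $Y_j$ by $G_j$, $A_j$ by $A_jR_j$, and $K_j$ by the admissible set $\{s:R_js\in K_j\}$. This leaves $A_jY_j$ and the right hand side of \eqref{eq:main} unchanged, and can only shrink $\sum_jA_jK_j$. Replace $\R^r$ by the span of the columns of the new $A_j$. This can only reduce $r$.

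Now take $P$, $\theta_j$, and $U_j$ from lemma \ref{lem:weights}. They depend only on the matrices $A_jR_j$. Since $P$ is invertible, the event in \eqref{eq:main} is
\[
	\xi\in Z,\qquad\text{where}\qquad\xi=\sum_j\theta_jU_jG_j\quad\text{and}\quad Z=\sum_j\theta_jU_jK_j .
\]

Suppose first that each $K_j$ is compact. Let $V_j(s)=\Lambda\operatorname{dist}(s,K_j)^2/2$. This function is even and convex. Moreover,
\[
	|s|^2-\operatorname{dist}(s,K_j)^2=\sup_{y\in K_j}\big(2s'y-|y|^2\big)
\]
is convex. Hence $V\in\cV_\Lambda$, and lemma \ref{lem:functional} gives
\[
	\Exp e^{-\cI V(\xi)}\ge\prod_j\big(\Exp e^{-V_j(G_j)}\big)^{\theta_j}\ge\prod_j\Prob(G_j\in K_j)^{\theta_j}.
\]
We have $\cI V=\Lambda q$ for a function $q\ge0$ that does not depend on $\Lambda$. The infimum defining $q$ is attained, since the $K_j$ are bounded. So $q(x)=0$ if and only if $x\in Z$. Letting $\Lambda\to\infty$, the left hand side converges to $\Prob(\xi\in Z)$. This proves \eqref{eq:main} for compact sets.

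In general, intersect each $K_j$ with the closed centered ball of radius $n$ and let $n\to\infty$. The corresponding compact sets $Z$ increase to $\sum_j\theta_jU_jK_j$, so both sides of \eqref{eq:main} converge.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:projection}]
By symmetry, $\mu_j\in C_j$ if and only if $Y_j\in K_j$. Likewise $\beta\in\sum_jA_jC_j$ if and only if $\sum_jA_jY_j\in\sum_jA_jK_j$. Apply theorem \ref{thm:main} and note that $\sum_j\theta_j\le\min\{r,k\}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:scalar}]
Let $A$ be an $r\times k$ matrix whose rows are a basis of $\cL$, and let $A_j$ be its $j$th column. For $c\ge0$, let $K_j=[-c\sigma_j,c\sigma_j]$. The compact convex set $Z=\sum_jA_jK_j$ has support function $\lambda\mapsto c\,\se(A'\lambda)$. Hence $AY\in Z$ if and only if $T_\cL\le c$.

The kernel of $A$ is $\cL^\perp$. So $AY\in Z$ also holds if and only if some $v\in\cL^\perp$ satisfies $|Y_j-v_j|\le c\sigma_j$ for all $j$. This proves \eqref{eq:dual}. By \ref{A2}, $\Prob(Y_j\in K_j)\ge2\Phi(c)-1$. Equation \eqref{eq:scalar} now follows from theorem \ref{thm:main}.
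\end{proof}

\begin{proof}[Proof of proposition \ref{prop:sharp}]
For part 1, let $a^1,\ldots,a^\nu$ be the vectors with disjoint supports and let $g_1,\ldots,g_\nu$ be iid standard normal. Set $Y_j=\sigma_j\operatorname{sign}(a^l_j)g_l$ when $j$ is in the support of $a^l$. Let the remaining $Y_j$ be independent $N(0,\sigma_j^2)$ variables. Then $(a^l)'Y=\se(a^l)g_l$, so $T_\cL\ge\max_l|g_l|$. For the last claim, take the span $\cL_0$ of the first $r$ coordinate vectors, for which $\nu=r$.

For part 2, let the $Y_j$ be independent with variances $\sigma_j^2$. Choose subspaces $\cL_n$ in the family with bases converging to a basis of $\cL_0$. Then $T_{\cL_n}\to T_{\cL_0}=\max_{j\le r}|Y_j|/\sigma_j$ pointwise. The limit has the continuous cdf $(2\Phi(c)-1)^r$.

For part 3, let the $Y_j$ be independent with standard errors $(\varepsilon,1,\ldots,1)$. Then
\[
	T_\cL\ge\max_{j\ge2}\frac{|Y_j-Y_1|}{1+\varepsilon}.
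\]
As $\varepsilon\to0$, the right hand side converges in distribution to the largest of $k-1$ independent absolute normals. In all three parts the matching lower bound is \eqref{eq:scalar}.
\end{proof}

\subsection*{Proofs for section \ref{sec:inference} and appendix \ref{sec:continuum}}

Since $\Phi$ is continuous, \eqref{eq:scalar} also implies
\begin{equation}\label{eq:strict}
	\Prob\big(T_\cL<c_r(\alpha)\big)\ge1-\alpha .
\end{equation}

\begin{proof}[Proof of corollary \ref{cor:distance}]
Let $v\in\cL^\perp$ attain the minimum in \eqref{eq:dual}. Since $S+\cL^\perp=S$, we have $d_S(\widehat\mu)=d_S(\widehat\mu-v)$. By the triangle inequality,
\[
	|d_S(\widehat\mu-v)-d_S(\mu)|\le\max_j\frac{|Y_j-v_j|}{\sigma_j}=T_\cL .
\]
The bound does not depend on $S$. Now apply theorem \ref{thm:scalar}.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:bands}]
Define
\[
	\Gamma(x,H,\sigma)=\sup_{|\lambda|=1}\frac{|\lambda'x|}{\sum_j|(H'\lambda)_j|\sigma_j}.
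\]
This function is continuous wherever $H$ has rank $r$ and all $\sigma_j>0$. By the delta method and the continuous mapping theorem,
\[
	\Gamma\big(\sqrt N(\widehat\beta-\beta),\widehat H,\widehat\sigma\big)\rightsquigarrow\Gamma\big(H(\mu)Y,H(\mu),\sigma\big)=T_\cL ,
\]
where $\cL$ is the row space of $H(\mu)$. The result follows from \eqref{eq:strict} and the portmanteau theorem.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:J}]
Let $F\subset\R^q$ be finite. For large $N$, the points $\beta_0+b/\sqrt N$ with $b\in F$ lie in $\mathcal B$. So $J_N$ is at most the minimum of its objective over these points. By \ref{A3} and differentiability, that minimum converges in distribution to
\[
	T^F=\min_{b\in F}\ \max_j\frac{|Y_j-(Db)_j|}{\sigma_j}.
\]
Hence $\limsup_N\Prob(J_N>c)\le\Prob(T^F\ge c)$ for every $c$. Let $F$ increase to a countable dense subset of $\R^q$. By \eqref{eq:dual}, $T^F$ decreases to $T_\cL$, where $\cL$ is the orthogonal complement of the column space of $D$. So $\Prob(T^F\ge c)$ decreases to $\Prob(T_\cL\ge c)$. Since $\cL$ has dimension $k-p$, the result follows from \eqref{eq:strict}.
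\end{proof}

\begin{proof}[Proof of proposition \ref{prop:continuum}]
Choose simple functions $f_l^n\to f_l$ in $L_1(\pi)$. For large $n$ they are linearly independent. For fixed $n$, all $r$ of them are linear combinations of indicators of disjoint sets $E_1,\ldots,E_k$ with finite positive measure. Apply theorem \ref{thm:scalar} with $Y_j=G(1_{E_j})$, with $\sigma_j=\pi(E_j)$, and with $\cL$ spanned by the coefficient vectors of the $f_l^n$. This gives the claimed bound for the supremum $T_n$ formed from the $f_l^n$.

Now $G(f_l^n)\to G(f_l)$ in mean square. The denominators converge uniformly over $|\lambda|=1$ to a limit which is bounded away from zero. Hence $T_n$ converges in probability to the supremum $T$ formed from the $f_l$. By the portmanteau theorem, $\Prob(T\le c)\ge\limsup_n\Prob(T_n\le c)\ge(2\Phi(c)-1)^r$.
\end{proof}

\end{document}
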